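\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbf{Z}}}

\begin{document}

\title[The cost of an integer when multiplications are free]
{The cost of an integer\\ when multiplications are free}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The \emph{additive cost} of an integer $n$ is the least number of additions and
subtractions in a straight-line program that builds $n$ from $1$, when
multiplications are free. For programs without subtraction, Newman obtained the
estimate $(\log n)^{1/2+o(1)}$ for the maximal cost. With subtraction, a program
can reach $n$ by way of arbitrarily large numbers, and it is not clear that the
cost is even unbounded. We prove that it is: for some $c>0$, almost every $n$ has
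additive cost greater than $c\sqrt{\log n/(\log\log n\,\log\log\log n)}$. This is
best possible up to a factor $O(\sqrt{\log\log\log n})$.

For programs without subtraction we find the exact asymptotics. Every positive
integer $n$ can be built with $(\sqrt8+o(1))\sqrt{\log n/\log\log n}$ additions,
and almost every $n$ requires this many.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{computation} of an integer $n$ is a sequence $1=u_0,u_1,\ldots,u_\ell=n$
in which each term after the first is obtained as the sum, difference, or product
of two earlier terms, not necessarily distinct. The \emph{size} of the
computation is the largest of the $|u_i|$, and its \emph{cost} is the number of
steps that are additions or subtractions. A computation is \emph{positive} if it
has no subtractions. The least possible length $\ell$ is the function $\tau(n)$
of Shub and Smale~\cite{SS}. Its growth is well understood: improving on work of
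de~Melo and Svaiter~\cite{dMS}, Moreira~\cite{Moreira} proved that
$\tau(n)\sim\log n/\log\log n$ for almost all~$n$. (Here and below, ``almost
all'' means all positive integers outside a set of density zero.) Our subject is
the cost rather than the length.

The \emph{additive cost} $a(n)$ is the least cost of a computation of~$n$. For
$n>0$ we write $a_+(n)$ for the least cost of a positive computation, so that
$a(n)\le a_+(n)$. For example, the computation $1,2,4,8,7$ shows that
$a(7)\le2$, whereas $a_+(7)=3$. The function $a_+$ was studied by
Newman~\cite{Newman}, who obtained the estimate $(\log n)^{1/2+o(1)}$ for its
maximal size.

Lower bounds for $\tau$ and for $a_+$ can be found by counting, because there are
only finitely many computations of a given length, and because a positive
computation of $n$ has no use for numbers larger than~$n$. Neither reason applies
to~$a$. There are infinitely many computations of each positive cost, and their
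terms may be enormous compared to the final result. We know of no earlier proof
that $a(n)$ is unbounded. Our main theorem shows that cancellation, on whatever
scale, is of very little help.

\begin{theorem}
\label{T:signed}
There are absolute constants $C$ and $N_0$ such that for all integers $s\ge1$ and
$N\ge N_0$, any $N$ consecutive integers include at most
\[\exp\bigl(Cs^2\log\log N\,\log\log\log N\bigr)\]
integers $n$ with $a(n)\le s$. Consequently, there is a constant $c>0$ such that
\[a(n)>c\,\sqrt{\frac{\log n}{\log\log n\,\log\log\log n}}\]
for all but $O(\sqrt N)$ of the positive integers $n\le N$.
\end{theorem}

The exceptional set is so thin that the same lower bound holds for almost all
primes. Our second theorem shows that the bound is nearly optimal, and it replaces
Newman's estimate with an asymptotic formula.

\begin{theorem}
\label{T:positive}
\begin{enumerate}
\item For all large $n$ we have
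\[a_+(n)\le\left(\sqrt8+O\Bigl(\frac{\log\log\log n}{\log\log n}\Bigr)\right)
\sqrt{\frac{\log n}{\log\log n}}.\]
\item For almost all $n$ the reverse inequality also holds, with an error term of
the same form.
\item For every $\varepsilon>0$ there is a $\delta>0$ such that for almost all
$n$, every computation of $n$ of size at most $\exp((\log n)^{1+\delta})$,
positive or not, has cost greater than
$(\sqrt8-\varepsilon)\sqrt{\log n/\log\log n}$.
\end{enumerate}
\end{theorem}

Together the two theorems give
\[a(n)=(\log n)^{1/2}(\log\log n)^{-1/2+o(1)}\]
for almost all~$n$. They leave a gap of a factor $O(\sqrt{\log\log\log n})$
between the upper and lower bounds for $a(n)$, which we have not been able to
close.

All of our bounds reflect the fact that a computation of cost $s$ is described by
about $s^2/2$ exponents. In Section~\ref{S:signed} we set up this description and
prove Theorem~\ref{T:signed}, by choosing a large modulus for which each exponent
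has only a few essentially different values. In Section~\ref{S:moderate} we count
computations of moderate size more carefully, and find that only about $s^2/4$ of
the exponents matter. In Section~\ref{S:covering} we construct bases in which
every digit can be represented by a product of a few fixed numbers. We combine
the results of these last two sections to prove Theorem~\ref{T:positive} in
Section~\ref{S:positive}.

The moduli in the proof of Theorem~\ref{T:signed} come from a result of Adleman,
Pomerance, and Rumely~\cite{APR}, by way of the construction of Erd\H{o}s,
Pomerance, and Schmutz~\cite{EPS}. The technique of counting residues for such
moduli is due to \'Ad\'am, Hajdu, and Luca~\cite{AHL}, who bounded the density of
the sums of boundedly many $S$-units, and to Dimitrov and Howe~\cite{DH}, who
showed that infinitely many $n$ require
$\gg\log n/(\log\log n\,\log\log\log n)$ summands of the form $\pm2^i3^j$.
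Ostafe, Pomerance, and Shparlinski~\cite{OPS} have used a similar method to count
solvable $S$-unit equations. In all of these works the numbers being raised to
powers are fixed in advance. In a computation they are themselves results of
earlier steps, so they range over an infinite set, and there is no fixed group of
$S$-units to work in. The technique survives because one modulus controls the
powers of all integers at once, including those that share a factor with it.

Throughout, $N$ is a large integer, and we write
\[x=\log N,\qquad y=\log x,\qquad z=\log y,\qquad T=\sqrt{x/y}.\]
All implied constants are absolute.

\section{Proof of Theorem~\ref{T:signed}}
\label{S:signed}

For an integer $e$ we set $e^+=\max(e,0)$ and $e^-=\max(-e,0)$. A \emph{chain} of
length $t\ge0$ is a sequence of integers $w_1,\ldots,w_t$, all at least $2$,
together with signs $\sigma_j,\sigma_j'\in\{\pm1\}$ and exponents $e_{ji}\in\ZZ$
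for $1\le i<j\le t$, such that
\begin{equation}
\label{EQ:chain}
w_j=\sigma_jP_j+\sigma_j'Q_j,\qquad\text{where}\quad
P_j=\prod_{i<j}w_i^{e_{ji}^+}\quad\text{and}\quad Q_j=\prod_{i<j}w_i^{e_{ji}^-}.
\end{equation}
We say that the chain is \emph{bounded by $B$} if all of the $P_j$ and $Q_j$ are
at most~$B$. A \emph{monomial} in a collection of integers is a product of
members of the collection, with repetition allowed; the empty product is~$1$.

The following lemma is a version of the normal form that is standard in the study
of the additive complexity of polynomials; see~\cite{BC} and
\cite[Definition~2]{Rojas}. We remove common factors at each step, so that an
addition contributes one exponent vector rather than two.

\begin{lemma}
\label{L:chain}
Suppose a nonzero integer $n$ has a computation of cost at most $s$ and size at
most~$B$. Then $|n|$ is a monomial in a chain that has length at most $s$ and is
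bounded by~$B$.
\end{lemma}

\begin{proof}
We start with the empty chain and read through the computation, extending the
chain so that the absolute value of every nonzero term read so far is a monomial
in it. No extension is needed for a product, or for a step whose result or one of
whose operands is~$0$.

So suppose that $u=u'\pm u''$ with $u$, $u'$, and $u''$ nonzero, and write
$|u'|=\prod w_i^{\alpha_i}$ and $|u''|=\prod w_i^{\beta_i}$. Let
$e_i=\alpha_i-\beta_i$ and $W=\prod w_i^{\min(\alpha_i,\beta_i)}$. Then
$P=|u'|/W=\prod w_i^{e_i^+}$ and $Q=|u''|/W=\prod w_i^{e_i^-}$ are at most $B$,
and for suitable signs the positive integer $|u|/W$ equals $\sigma P+\sigma'Q$.
If $|u|/W=1$, then $|u|$ is already a monomial. Otherwise we append $|u|/W$ to the
chain, and $|u|$ becomes a monomial. The chain grows by at most one term for each
addition or subtraction.
\end{proof}

\begin{lemma}
\label{L:residues}
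Let $L\ge2$ and $s\ge1$ be integers, and let $m$ be a squarefree positive integer
such that $p-1$ divides $L$ for every prime $p$ dividing~$m$. Then the integers
$n$ with $a(n)\le s$ lie in at most $(2L+1)^{3s^2}$ residue classes modulo~$m$.
\end{lemma}

\begin{proof}
For a nonzero integer $e$, let $\bar e$ be the integer that has the same sign as
$e$, is congruent to $e$ modulo $L$, and satisfies $1\le|\bar e|\le L$. Set
$\bar0=0$. For every integer $w$ and every $e>0$ we have
\begin{equation}
\label{EQ:fermat}
w^e\equiv w^{\bar e}\pmod m.
\end{equation}
Indeed, modulo a prime $p\mid m$ both sides vanish if $p\mid w$, and they agree by
Fermat's little theorem if $p\nmid w$.

Suppose $n\ne0$ and $a(n)\le s$. By Lemma~\ref{L:chain} we can write
$n=\pm w_1^{f_1}\cdots w_t^{f_t}$ for a chain of length $t\le s$ and integers
$f_i\ge0$. By \eqref{EQ:chain}, \eqref{EQ:fermat}, and induction on $j$, the
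residues of the $w_j$ modulo $m$ are determined by the signs $\sigma_j,\sigma_j'$
and the integers~$\bar e_{ji}$. These data, the $\bar f_i$, and the sign of $n$
then determine $n$ modulo~$m$. For a given $t$ the number of possibilities is at
most
\[4^t(2L+1)^{t(t-1)/2}\cdot(L+1)^t\cdot2\le2(2L+1)^{t(t+3)/2}.\]
We sum over $0\le t\le s$ and add one class for $n=0$. Since
$2s+3\le5^s\le(2L+1)^s$, the total is at most
\[(2s+3)(2L+1)^{s(s+3)/2}\le(2L+1)^{s(s+5)/2}\le(2L+1)^{3s^2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:signed}]
We use the following result of Adleman, Pomerance, and Rumely
\cite[Proposition~10]{APR}; see also \cite[\S2]{EPS}. There is a constant $d>0$
such that for every sufficiently large $X$ there is a positive integer $L<X^2$
with
\[\#\{p\text{ prime}: p-1\text{ divides }L\}>\exp\Bigl(\frac{d\log X}{\log\log X}\Bigr).\]
Apply this with $\log X=(4/d)yz$. When $N$ is large we have $\log\log X\le2z$, so
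there are more than $\exp(2y)=x^2$ such primes. In particular $L\ge2$, and the
product $m$ of these primes satisfies $m\ge2^{x^2}\ge N$. We also have
$\log(2L+1)\le(9/d)yz$ for large~$N$. Any $N$ consecutive integers are distinct
modulo $m$, so Lemma~\ref{L:residues} gives the first statement of the theorem,
with $C=27/d$.

Now let $c=(2C)^{-1/2}$, and let $g(n)$ be the right-hand side of the inequality
in the second statement. The function $g$ is increasing from some point $n_0$ on.
If $n_0\le n\le N$ and $a(n)\le g(n)$, then $a(n)\le s$, where
$s=\lfloor g(N)\rfloor$. Since $Cs^2yz\le x/2$, the first statement shows that
there are at most $\sqrt N$ such~$n$.
\end{proof}

\begin{remark}
No argument based on congruences alone can extend Theorem~\ref{T:signed} to
computations in which exact division is also free. Every positive integer $m$
divides a number $M$ of the form $2^v(2^L-1)$ with $L\ge1$, and for every $k\ge1$
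we have
\[\frac{(M+1)^k-1}{M}\equiv k\pmod M.\]
Thus four additions and subtractions, with one division, reach every residue class
of every modulus. We do not know whether the cost is unbounded in that model.
\end{remark}

\section{Computations of moderate size}
\label{S:moderate}

When the size of a computation is limited we can count chains directly. To obtain
the right constant we separate the terms of a chain into small ones and large
ones. The small terms are cheap to write down, and the large terms cannot be raised
to high powers. The main contribution therefore comes from the exponents with
which small terms occur in the formulas for large ones.

\begin{lemma}
\label{L:lattice}
Let $\rho_1,\ldots,\rho_t\ge1$ and $R\ge0$ be real numbers. The number of vectors
$e\in\ZZ^t$ with $\sum|e_i|/\rho_i\le R$ is at most $\exp(R)\prod(3\rho_i)$.
\end{lemma}

\begin{proof}
The number in question is at most
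\[\sum_{e\in\ZZ^t}\exp\Bigl(R-\sum_i\frac{|e_i|}{\rho_i}\Bigr)
=\exp(R)\prod_i\Bigl(1+\frac2{\exp(1/\rho_i)-1}\Bigr)
\le\exp(R)\prod_i(1+2\rho_i).\qedhere\]
\end{proof}

\begin{lemma}
\label{L:count}
There is a constant $K>0$ with the following property. Suppose $N$ is large,
$D\ge1$ is real, and $s$ is an integer with $0\le s\le3T$. Then the number of
positive integers $n\le N$ that have a computation of cost at most $s$ and size at
most $N^D$ is at most
\[\exp\Bigl(\frac{s^2y}8+KT^2\log(Dy)\Bigr).\]
\end{lemma}

\begin{proof}
Let $H=Dx$. By Lemma~\ref{L:chain}, each such $n$ can be written as
$w_1^{f_1}\cdots w_t^{f_t}$ for a chain of length $t\le s$ that is bounded by
$\exp(H)$. Call an index $i$ \emph{small} if $\log w_i\le T$, and \emph{large}
otherwise. We record the following data:
\begin{enumerate}
\item[(a)] the length $t$ and the set of small indices;
\item[(b)] the value of $w_i$, for each small $i$;
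\item[(c)] the signs $\sigma_j,\sigma_j'$ and the vector
$(e_{j1},\ldots,e_{j,j-1},0,\ldots,0)\in\ZZ^t$, for each large~$j$;
\item[(d)] the vector $(f_1,\ldots,f_t)$.
\end{enumerate}
The record determines $w_1,\ldots,w_t$ in turn, and hence it determines~$n$.

There are fewer than $2^{s+1}$ possibilities for~(a). Fix one, with $k$ small
indices and $r$ large ones. Each of the $r+1$ vectors $e$ in (c) and (d) satisfies
\[\sum_i|e_i|\log w_i\le2H,\]
because the left-hand side is either $\log P_j+\log Q_j$ or $\log n$. It follows
that
\[\sum_{i\text{ small}}|e_i|\le\frac{2H}{\log2}\le3H
\qquad\text{and}\qquad
\sum_{i\text{ large}}|e_i|\le\frac{2H}T.\]
Take $\rho_i=H/T=TDy$ for small $i$, and $\rho_i=H/T^2=Dy$ for large~$i$. Then
$\sum|e_i|/\rho_i\le5T$, so by Lemma~\ref{L:lattice} there are at most
$\exp(5T)\,T^k(3Dy)^s$ possibilities for each vector. The logarithm of the number
of possibilities for (b), (c), and (d) is therefore at most
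\[kT+r\log4+(r+1)\bigl(5T+k\log T+s\log(3Dy)\bigr).\]
Since $k+(r+1)\le s+1$ and $\log T\le y/2$, we have
\[(r+1)k\log T\le\frac{(s+1)^2}4\cdot\frac y2=\frac{s^2y}8+O(Ty).\]
For large $N$ we have $y\le T$ and $\log(Dy)\ge1$. As $k,r,s\le3T$, the term
$O(Ty)$, all of the remaining terms, and the contribution $(s+1)\log2$ from (a) are
$O(T^2\log(Dy))$.
\end{proof}

\section{Covering moduli}
\label{S:covering}

We turn to upper bounds. For real $B\ge1$, let $F(B)$ be the maximum of $a_+(n)$
over the positive integers $n\le B$. We say that a finite set $G$ of positive
integers \emph{covers} a modulus $M\ge2$ \emph{below $B$} if every nonzero residue
class modulo $M$ contains a monomial in $G$ that is at most~$B$. Such monomials
can serve as digits in base $M$, and once $G$ has been computed they are free.

\begin{lemma}
\label{L:horner}
Suppose $G$ covers $M$ below $B$, and suppose there is a positive computation of
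cost at most $k$ whose terms include $M$ and all of the elements of~$G$. Then for
every $N\ge1$ we have
\[F(N)\le k+\frac{\log N}{\log M}+F(B).\]
\end{lemma}

\begin{proof}
Let $n_0\le N$ be a positive integer. As long as $n_i>B$, choose $b_i$ congruent
to $n_i$ modulo $M$, where $b_i$ is either $0$ or a monomial in $G$ that is at most
$B$, and set $n_{i+1}=(n_i-b_i)/M$. Then $n_{i+1}$ is a positive integer that is at
most $n_i/M$. So we reach an $n_r\le B$ after $r\le\log N/\log M$ steps. To compute
$n_0$, we compute $M$, the elements of $G$, and $n_r$, and then use the formula
$n_i=Mn_{i+1}+b_i$ for $i=r-1,\ldots,0$. Each use requires at most one addition.
\end{proof}

Our first application is a crude bound of the kind found by Newman~\cite{Newman}.
We will use it to pay for various auxiliary numbers.

\begin{lemma}
\label{L:crude}
For every real $B\ge1$ we have $F(B)\le13\sqrt{\log B}$.
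\end{lemma}

\begin{proof}
Let $k\ge1$, let $M=2^k$, and let $G$ consist of $2$ and the numbers $2^j+1$ for
$1\le j<k$. All of these can be computed with $k$ additions. If two odd numbers
agree modulo $2^j$ but not modulo $2^{j+1}$, then they agree modulo $2^{j+1}$
after one of them is multiplied by $2^j+1$. By induction, every odd class modulo
$M$ contains a product of distinct numbers $2^j+1$ from~$G$. Every nonzero class is
$2^v$ times an odd class for some $v<k$, and
\[2^{k-1}\prod_{j=1}^{k-1}2^{j+1}=2^{(k-1)(k+4)/2}\le2^{k^2},\]
so $G$ covers $M$ below $2^{k^2}$. Lemma~\ref{L:horner} gives
\[F\bigl(2^{(2k)^2}\bigr)\le5k+F\bigl(2^{k^2}\bigr).\]
Since $F(2)=1$, we find that $F(2^{k^2})\le5k$ whenever $k$ is a power of~$2$.

The lemma is trivial for $B<2$. For $B\ge2$, let $k$ be the least power of $2$ with
$k^2\ge\log_2B$. Then $F(B)\le5k\le10\sqrt{\log_2B}\le13\sqrt{\log B}$.
\end{proof}

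In that proof, $k$ additions bought a modulus with $k$ binary digits. The next
lemma will give us a modulus with about $k\log k$ digits for essentially the same
price. Its proof combines the count of coincidences that underlies Gallagher's
larger sieve~\cite{Gallagher} with the familiar device of covering a group by
random subproducts, which goes back to Erd\H{o}s and R\'enyi~\cite{ER}.

\begin{lemma}
\label{L:cover}
Let $X$ be a sufficiently large integer, and let $S$ be a set of $X$ positive
integers, each of which is at most $B$ and has no prime factor greater than~$X$.
Then there are a prime $q$ with $X<q\le2X$ and positive integers
$g_1,\ldots,g_h<q$, with $h=O(\log\log B)$, such that every nonzero class modulo
$q$ contains a number of the form $u\prod_{i\in I}g_i$ with $u\in S$ and
$I\subseteq\{1,\ldots,h\}$.
\end{lemma}

\begin{proof}
Note that $B\ge X$. The difference of two distinct elements of $S$ has at most
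$\log B/\log X$ prime factors greater than $X$, and by the prime number theorem
there are at least $X/(2\log X)$ primes in $(X,2X]$. So for one of these primes
$q$, at most $2X\log B$ ordered pairs of distinct elements of $S$ are congruent
modulo~$q$. If we include the pairs of equal elements, there are at most
$3X\log B$ congruent pairs. Let $A_0$ be the image of $S$ modulo~$q$. It lies in
the group $\Gamma=(\ZZ/q\ZZ)^*$, and the Cauchy--Schwarz inequality gives
\[\#A_0\ge\frac{X^2}{3X\log B}\ge\frac{\#\Gamma}{6\log B}.\]

Suppose we have defined $A_{i-1}\subseteq\Gamma$, and let its complement $U$ have
density $\theta_{i-1}$ in~$\Gamma$. The average over $g\in\Gamma$ of the density
of $U\cap gU$ is $\theta_{i-1}^2$. We can therefore choose a positive integer
$g_i<q$ so that the complement of $A_i=A_{i-1}\cup g_iA_{i-1}$ has density
$\theta_i\le\theta_{i-1}^2$. Let $h$ be the least integer with
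$2^h\ge6\log B\log(2B)$. Then $h=O(\log\log B)$, and
\[\theta_h\le\Bigl(1-\frac1{6\log B}\Bigr)^{2^h}\le\frac1{2B}<\frac1{\#\Gamma}.\]
Hence $A_h=\Gamma$, which is the conclusion of the lemma.
\end{proof}

\section{Proof of Theorem~\ref{T:positive}}
\label{S:positive}

We begin with statement~(1). Let $N$ be large, and set
\begin{align*}
k&=\lceil\sqrt2\,T\rceil,& E&=\lfloor\sqrt x/y^4\rfloor,\\
X&=E^k,& B&=\exp(x/y^3).
\end{align*}
Since $\log E=y/2+O(z)$, we have
\begin{equation}
\label{EQ:X}
\log X=\frac{ky}2\bigl(1+O(z/y)\bigr).
\end{equation}
Let $p_1,\ldots,p_k$ be the first $k$ primes, so that $p_k\le x\le X$, and let
\[S=\{p_1^{e_1}\cdots p_k^{e_k}: 0\le e_i<E\text{ for all }i\}.\]
The set $S$ has $X$ elements, and the logarithm of each is at most
$kEy\le2x/y^{7/2}\le\log B$. We may therefore apply Lemma~\ref{L:cover}. It gives a
prime $q>X$ and integers $g_1,\ldots,g_h<q$, with $h=O(y)$ and
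$\log q=O(\sqrt{xy})$. In particular $q^h\le B$, so the set
$G=\{p_1,\ldots,p_k,g_1,\ldots,g_h\}$ covers $q$ below~$B^2$.

Each $p_i-1$ is a monomial in $p_1,\ldots,p_{i-1}$, so the primes $p_1,\ldots,p_k$
can be computed with $k$ additions in all. By Lemma~\ref{L:crude}, computing $q$
and the $g_i$ takes a further
\[O\bigl((h+1)\sqrt{\log q}\,\bigr)=O\bigl(y(xy)^{1/4}\bigr)=O(T/y)\]
additions, and the same lemma gives $F(B^2)\le13\sqrt{2x/y^3}=O(T/y)$. From
Lemma~\ref{L:horner} and equation~\eqref{EQ:X} we conclude that
\begin{align*}
a_+(N)\le F(N)&\le k+\frac x{\log X}+O(T/y)\\
&=k+\frac{2T^2}k\bigl(1+O(z/y)\bigr)+O(T/y)\\
&=\bigl(\sqrt8+O(z/y)\bigr)\,T.
\end{align*}
This proves~(1).

For the other two statements, let $K$ be the constant from Lemma~\ref{L:count}.
Suppose that $D\ge1$ and that
\[\eta=(K+1)\frac{\log(Dy)}y\]
is less than~$1$. The integer $s=\lfloor\sqrt8\,(1-\eta)T\rfloor$ is at most $3T$
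and satisfies $s^2y/8\le(1-\eta)x$. By Lemma~\ref{L:count}, the number of positive
integers $n\le N$ that have a computation of size at most $N^D$ and cost at most
$\sqrt8\,(1-\eta)T$ is at most
\begin{equation}
\label{EQ:few}
\exp\Bigl((1-\eta)x+K\frac xy\log(Dy)\Bigr)\le N\exp(-x/y)=o(N).
\end{equation}

Given a positive computation of $n$, delete every term on which the last term does
not depend. This does not increase the cost, and what remains has size $n$, because
a sum or product of two positive integers is at least as large as each of them.
Taking $D=1$ in~\eqref{EQ:few}, we see that
\[a_+(n)>\sqrt8\,\bigl(1-(K+1)z/y\bigr)\,T\]
for all but $o(N)$ of the positive integers $n\le N$. The right-hand side is an
increasing function of $N$ when $N$ is large, so the inequality remains true for
all but $o(N)$ of these $n$ when we replace $N$ by $n$ in it. This proves~(2).

Finally, let $0<\varepsilon<1$, let $\delta=\varepsilon/(6K+6)$, and take
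$D=x^\delta$. For large $N$ we have $\eta=(K+1)(\delta+z/y)\le\varepsilon/3$, so
that $\sqrt8\,(1-\eta)\ge\sqrt8-\varepsilon$. For all large $n\le N$ we have
$\exp((\log n)^{1+\delta})\le N^D$ and $\sqrt{\log n/\log\log n}\le T$. Statement
(3) now follows from~\eqref{EQ:few}, and the theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{AHL}
Zs.~\'Ad\'am, L.~Hajdu, and F.~Luca,
\emph{Representing integers as linear combinations of $S$-units},
Acta Arith. \textbf{138} (2009), 101--107.

\bibitem{APR}
L.~M. Adleman, C.~Pomerance, and R.~S. Rumely,
\emph{On distinguishing prime numbers from composite numbers},
Ann. of Math. (2) \textbf{117} (1983), 173--206.

\bibitem{BC}
A.~Borodin and S.~Cook,
\emph{On the number of additions to compute specific polynomials},
SIAM J. Comput. \textbf{5} (1976), 146--157.

\bibitem{DH}
V.~S. Dimitrov and E.~W. Howe,
\emph{Lower bounds on the lengths of double-base representations},
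Proc. Amer. Math. Soc. \textbf{139} (2011), 3423--3430.

\bibitem{EPS}
P.~Erd\H{o}s, C.~Pomerance, and E.~Schmutz,
\emph{Carmichael's lambda function},
Acta Arith. \textbf{58} (1991), 363--385.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi,
\emph{Probabilistic methods in group theory},
J. Analyse Math. \textbf{14} (1965), 127--138.

\bibitem{Gallagher}
P.~X. Gallagher,
\emph{A larger sieve},
Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{dMS}
W.~de Melo and B.~F. Svaiter,
\emph{The cost of computing integers},
Proc. Amer. Math. Soc. \textbf{124} (1996), 1377--1378.

\bibitem{Moreira}
C.~G.~T. de~A. Moreira,
\emph{On asymptotic estimates for arithmetic cost functions},
Proc. Amer. Math. Soc. \textbf{125} (1997), 347--353.

\bibitem{Newman}
D.~J. Newman,
\emph{Computing when multiplications cost nothing},
Math. Comp. \textbf{46} (1986), 255--257.

\bibitem{OPS}
A.~Ostafe, C.~Pomerance, and I.~E. Shparlinski,
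\emph{Counting solvable $\mathcal S$-unit equations and linear recurrence
sequences with zeros}, arXiv:2503.03985.

\bibitem{Rojas}
J.~M. Rojas,
\emph{A direct ultrametric approach to additive complexity and the Shub--Smale tau
conjecture}, arXiv:math/0304100.

\bibitem{SS}
M.~Shub and S.~Smale,
\emph{On the intractability of Hilbert's Nullstellensatz and an algebraic version
of ``$NP\ne P$?''},
Duke Math. J. \textbf{81} (1995), 47--54.

\end{thebibliography}

\end{document}
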